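\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lspan}{span}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}

\title[A short proof of the non-transversality criterion]{A Short Proof of the non-Transversality Criterion for Supersingular Hyperelliptic Curves of Genus $3$}
\author{Claude}
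\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Pieper's criterion for a smooth branch of the supersingular locus in $\mathfrak{A}_3$ to be tangent to the hyperelliptic locus. The computation of a Gauss-Manin connection is replaced by the functoriality of the Kodaira-Spencer class under three isogenies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$ of odd characteristic $p$. Inside the moduli stack $\mathfrak{A}_3$ of principally polarized abelian threefolds lie the divisor $\mathfrak{H}_3$ of Jacobians of smooth hyperelliptic curves and the supersingular locus $\mathcal{S}_3$, a reduced surface. Oort \cite{OortHyp} proved that their intersection has pure dimension $1$; related questions are surveyed by Pries \cite{Pries}. Pieper \cite{Pieper} discovered that the intersection need not be transversal and determined exactly when it is not. This article gives a simpler proof of his criterion.

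The question is \'etale local. We therefore add a symplectic level-$N$ structure, with $N\geqslant 3$ prime to $p$, and regard $\mathfrak{A}_3$, $\mathfrak{H}_3$ and $\mathcal{S}_3$ as schemes without changing the notation.

Let $C$ be a smooth supersingular hyperelliptic curve of genus $3$, and let $\mathcal{W}$ be a smooth irreducible component of the completion of $\mathcal{S}_3$ at $[\Jac(C)]$. The canonical image of $C$ is a conic $Q$ in the projective plane of lines in $\Lie\Jac(C)$. As we shall see, $\mathcal{W}$ arises from a polarized flag type quotient in the sense of Li and Oort \cite{LO}. This provides isogenies
$$E^3\stackrel{\rho}{\longrightarrow}\Jac(C)\stackrel{\psi}{\longrightarrow}E^3,\qquad \psi\rho=p,$$
where $E$ is a supersingular elliptic curve. The image of $d\rho$ defines a point $P$ of the plane, and the kernel of $d\psi$ defines a line $l$ through $P$.

\begin{introthm}[Pieper]\label{ThmA}
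The following conditions are equivalent:
\begin{enumerate}
\item[i)] The intersection of $\mathcal{W}$ and $\mathfrak{H}_3$ at $[\Jac(C)]$ is not transversal.
\item[ii)] The point $P$ lies on $Q$, and $l$ is the tangent to $Q$ at $P$.
\end{enumerate}
\end{introthm}

There is no restriction on the $a$-number here. For $a$-number one, the criterion can be read off from an equation $y^2=f(x)$ of $C$. Write $f^{(p-1)/2}=\sum c_nx^n$, so that $(c_{ip-j})_{1\leqslant i,j\leqslant 3}$ is the Cartier-Manin matrix.

\begin{introthm}[Pieper]\label{ThmB}
If $a(\Jac(C))=1$, the following conditions are equivalent:
\begin{enumerate}
\item[i)] The intersection of $\mathcal{S}_3$ and $\mathfrak{H}_3$ at $[\Jac(C)]$ is not transversal.
\item[ii)] For some $\tilde P\in C$, the Cartier-Manin matrix of one (equivalently, every) equation of $C$ with $x(\tilde P)=0$ is strictly lower triangular.
\end{enumerate}
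\end{introthm}

The main task is to find the tangent plane of $\mathcal{W}$. In \cite{Pieper} this is done by lifting the base of the Li-Oort family to characteristic zero, writing down generators of the relative Dieudonn\'e module, and computing the Hodge filtration, the Gauss-Manin connection and the polarization in coordinates. The branches of $\mathcal{S}_3$ are then classified by a normalization argument.

Our proof needs none of these steps. In a flag type quotient $E^3\to Y_1\to Y_0$, both $Y_1$ and $Y_0$ map back to $E^3$, which does not deform. Functoriality then confines the Kodaira-Spencer class of $Y_0$ to a two-dimensional space, and rigidity of homomorphisms shows that this space is filled. The same argument tells us which branches are smooth. From \cite{LO} we take only the parametrization of $\mathcal{S}_3$ (Theorem \ref{ThmLO}), which also underlies the definition of $P$ and $l$. We assume nothing about its differential, and we use no result of \cite{Pieper}.

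The theorems, the description of the tangent plane and the example in Section \ref{SecEx} are all due to Pieper; our contribution is the proof. The singularity of the exceptional branch in Proposition \ref{PropBranch} is already in \cite[p.~59]{LO}. For $a$-number one, Oort \cite{OortNP} described the local structure of Newton strata by means of displays. Functoriality and rigidity are standard tools for bounding tangent spaces; Shimada and Takamatsu \cite[Lemma 2.6]{ST} use them in this way for loci with extra automorphisms.

Section 2 states the facts that we quote. Section 3 determines the smooth branches of $\mathcal{S}_3$ and their tangent planes, and Section 4 deduces the two theorems. Section 5, which is not needed for them, recovers Pieper's non-transversal points for infinitely many $p$.

\section{Preliminaries}
\subsection{First order deformations}
We write $X^t$ for the dual of an abelian variety $X$, so that $\Lie X^t=\HH^1(X,\mathcal{O}_X)$. A principal polarization is always used to identify $X$ with $X^t$. For a homomorphism $f$ with source $X$ we have $\ker(df)=\Lie(\ker f)$, and $df=0$ exactly when $f$ kills the Frobenius kernel $X[F]$.

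For a vector space $\ft$, let $\Sym^2\ft\subset\ft\otimes\ft$ be the space of symmetric tensors. For subspaces $L,H\subset\ft$, let $L\cdot H$ be the span of the tensors $u\otimes v+v\otimes u$ with $u\in L$, $v\in H$. Zariski tangent spaces are denoted by $\Tan$.

An abelian scheme $\mathcal{X}$ over the dual numbers $k[\varepsilon]$, with closed fiber $X$, has a Kodaira-Spencer class
$$\kappa(\mathcal{X})\in\Lie X\otimes\Lie X^t,$$
which is zero when $\mathcal{X}$ is constant.

\begin{lem}\label{LemKS}
\begin{enumerate}
\item[i)] If $f:X\to X'$ extends to a homomorphism $\mathcal{X}\to\mathcal{X}'$ over $k[\varepsilon]$, then
$$(df\otimes 1)\,\kappa(\mathcal{X})=(1\otimes df^t)\,\kappa(\mathcal{X}').$$
\item[ii)] Such an extension is unique. In particular, a homomorphism between constant abelian schemes over $k[\varepsilon]$ is constant.
\item[iii)] For $[Y]\in\mathfrak{A}_3(k)$, the class $\kappa$ identifies $\Tan_{[Y]}\mathfrak{A}_3$ with $\Sym^2\Lie Y$.
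\end{enumerate}
\end{lem}
\begin{proof}
The class $\kappa(\mathcal{X})$ is the connecting map $\HH^0(X,\Omega_X)\to\HH^1(X,\mathcal{O}_X)$ of
$$0\longrightarrow\mathcal{O}_X\,d\varepsilon\longrightarrow\Omega_{\mathcal{X}/k}|_X\longrightarrow\Omega_X\longrightarrow 0.$$
This sequence is compatible with pullback, which gives i). For ii) see \cite[Corollary 6.2]{GIT}, and for iii) see \cite[Chapter III, \S 9]{FC}.
\end{proof}

\subsection{Hyperelliptic curves}
Let $C$ be hyperelliptic of genus $3$ and put $\ft=\Lie\Jac(C)=\HH^0(C,\Omega_C)^\vee$. In the basis $e_j=x^{j-1}dx/y$, $j=1,2,3$, the canonical map is $(1:x:x^2)$. Thus $Q$ is defined by $q=e_1e_3-e_2^2$. We view $q$ as a non-degenerate symmetric bilinear form on $\ft$, and hence as a linear form on $\Sym^2\ft$.

\begin{lem}\label{LemHyp}
The tangent space of $\mathfrak{H}_3$ at $[\Jac(C)]$ is the hyperplane $\ker(q)\subset\Sym^2\ft$.
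\end{lem}
\begin{proof}
The codifferential of the Torelli map is multiplication of differential forms \cite[\S 2]{OS}. As $p\neq2$, the cotangent space of the moduli space of hyperelliptic curves is the part of $\HH^0(C,\Omega_C^{\otimes2})$ fixed by the involution. It has the basis $x^i(dx/y)^2$, $0\leqslant i\leqslant4$. Multiplication maps $\Sym^2\HH^0(C,\Omega_C)$ onto it, with kernel $kq$.
\end{proof}

\subsection{Polarized flag type quotients}
Fix a supersingular elliptic curve $E$ over $\mathbb{F}_p$ whose Frobenius satisfies $F^2=-p$, and put $A=E^3_k$. Then $A[F]\cong\alpha_p^3$. Let $\eta$ be a polarization of $A$ with kernel $A[p]$. Thus $\eta=p\mu$ for an isomorphism $\mu:A\to A^t$.

\begin{definition}
A \emph{polarized flag type quotient} (PFTQ) of $(A,\eta)$ over a $k$-scheme $S$ is a chain of isogenies
$$A_S\stackrel{\rho_2}{\longrightarrow}\mathcal{Y}_1\stackrel{\rho_1}{\longrightarrow}\mathcal{Y}_0$$
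such that $\ker(\rho_i)$ is locally isomorphic to $\alpha_p^i$, the polarization $\eta$ descends to polarizations $\eta_i$ of $\mathcal{Y}_i$, and $\ker(\eta_1)\subset\mathcal{Y}_1[F]$. We put $\rho=\rho_1\rho_2$.
\end{definition}

Isomorphisms of PFTQs are required to be the identity on $A_S$, so a PFTQ is determined by $\ker(\rho_2)$ and $\ker(\rho)$. Comparing degrees shows that $\eta_0$ is principal.

\begin{thm}[Li-Oort]\label{ThmLO}
\begin{enumerate}
\item[i)] The PFTQs of $(A,\eta)$ are represented by a smooth projective surface $\mathcal{P}_\eta$.
\item[ii)] The map $\pi$ that records $\ker(\rho_2)$ makes $\mathcal{P}_\eta$ a $\mathbb{P}^1$-bundle over the Fermat curve of degree $p+1$. The points with $\ker(\rho)=A[F]$ form a section $T_\eta$.
\item[iii)] There are finitely many $\eta$ up to automorphisms of $A$. Every principally polarized supersingular threefold over $k$ is the last term of a PFTQ for some $\eta$.
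\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Lemma 3.7, Section 4 and Section 9.4]{LO}, or the account in \cite[Section 3]{KYY}.
\end{proof}

A level structure on $(A,\eta)$ passes to $\mathcal{Y}_0$ through $\rho$. Let $\mathcal{P}$ be the finite disjoint union of the surfaces $\mathcal{P}_\eta$, one for each isomorphism class of $(A,\eta)$ with level structure, and let $T\subset\mathcal{P}$ be the union of the sections. The family $\mathcal{Y}_0$ defines a proper surjective morphism
$$\varphi:\mathcal{P}\longrightarrow\mathcal{S}_3\subset\mathfrak{A}_3.$$

\section{Deformation theory}
\subsection{Lie algebras}
Over any base, a PFTQ comes with two isogenies back to $A_S$. Since Frobenius kills $\ker(\rho_2)$, and since $\rho^t\rho=p\mu$, we have
\begin{align*}
\sigma&:\mathcal{Y}_1\longrightarrow A_S,& \sigma\rho_2&=F,\\
\psi=\mu^{-1}\rho^t&:\mathcal{Y}_0\longrightarrow A_S,& \psi\rho&=p.
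\end{align*}
Their degrees are $p$ and $p^3$. For a point $\xi=(A\to Y_1\to Y)$ of $\mathcal{P}(k)$ put
$$\ft=\Lie Y,\qquad L=L_\xi=\ker(d\rho_1^t)\subset\ft,\qquad H=H_\xi=\ker(d\psi)\subset\ft.$$
The space $L$ has dimension $1$, because $\ker(\rho_1^t)\cong\alpha_p$ by Cartier duality.

\begin{lem}\label{LemFlag}
\begin{enumerate}
\item[i)] We have $\ker(d\sigma)=\im(d\rho_2)$.
\item[ii)] If $\xi\notin T$, then $L=\im(d\rho)=\im(d\psi^t)\subset H$ and $\dim H=2$.
\end{enumerate}
\end{lem}
\begin{proof}
i) We have $d\sigma\circ d\rho_2=dF=0$. The map $d\rho_2$ has rank $1$, and $\ker(d\sigma)$ has dimension at most $1$ because $\deg\sigma=p$.

ii) Cancelling $\rho_2$ in $\psi\rho=-F^2$ gives $\psi\rho_1=-F\sigma$. Both $F$ and $F^t$ have kernel $\alpha_p^3$, so both have differential zero. Hence
$$\im(d\rho_1)\subset H,\qquad\im(d\psi^t)\subset L.$$
Now $\rho=\psi^t\mu^t$, and $d\rho\neq0$ because $\ker(\rho)$ and $A[F]$ are distinct groups of the same order. Therefore $L=\im(d\psi^t)=\im(d\rho)\subset H$.

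As $d\rho_1$ has rank $2$, it remains to exclude $d\psi=0$. In that case $\ker(\psi)=Y[F]$, so $Y^{(p)}\cong A$ and $\ker(\psi)\cong\alpha_p^3$. Its Cartier dual $\ker(\psi^t)\cong\ker(\rho)$ is then also $\alpha_p^3$, contradicting $d\rho\neq0$.
\end{proof}

\subsection{Kodaira-Spencer map}
The next proposition is the core of the proof.

\begin{prop}\label{PropKS}
Consider $d\varphi:\Tan_\xi\mathcal{P}\to\Sym^2\ft$.
\begin{enumerate}
\item[i)] If $\xi\notin T$, then $d\varphi$ is injective with image $L\cdot H$.
\item[ii)] If $\xi\in T$, then the image of $d\varphi$ contains $L\cdot L$.
\end{enumerate}
\end{prop}
\begin{proof}
A tangent vector $v$ at $\xi$ is a PFTQ over $k[\varepsilon]$. Put $\kappa_i=\kappa(\mathcal{Y}_i)$, so that $d\varphi(v)=\kappa_0$. Lemma \ref{LemKS} i), applied to $\psi$, $\sigma$ and $\rho_1$, gives
\begin{align}
(d\psi\otimes1)\,\kappa_0&=0,\label{Eq1}\\
(d\sigma\otimes1)\,\kappa_1&=0,\label{Eq2}\\
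(d\rho_1\otimes1)\,\kappa_1&=(1\otimes d\rho_1^t)\,\kappa_0.\label{Eq3}
\end{align}

i) By \eqref{Eq1} and symmetry, $\kappa_0\in\Sym^2H$. By \eqref{Eq2} and Lemma \ref{LemFlag}, $\kappa_1$ lies in $\im(d\rho_2)\otimes\Lie Y_1^t$, so both sides of \eqref{Eq3} lie in $L\otimes\Lie Y_1^t$. Since $d\rho_1^t$ embeds $\ft/L$ into $\Lie Y_1^t$, the image of $\kappa_0$ in $\ft/L\otimes\ft/L$ is zero. Thus
$$\kappa_0\in\ker\bigl(\Sym^2H\to\Sym^2(H/L)\bigr)=L\cdot H.$$

Both $L\cdot H$ and $\Tan_\xi\mathcal{P}$ have dimension $2$, so it remains to prove injectivity. Suppose $\kappa_0=0$. Then $\mathcal{Y}_0$ is constant, and so is $\rho$ by Lemma \ref{LemKS} ii). The constant group $\ker(\rho)\cap A[F]$ has order at most $p^2$, as $\xi\notin T$. It contains the finite flat group $\ker(\rho_2)$ of order $p^2$, so the two coincide. Hence $\ker(\rho)$ and $\ker(\rho_2)$ are both constant, which means $v=0$.

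ii) Take $v\neq0$ tangent to the fiber of $\pi$. Then $\ker(\rho_2)$ is constant, so $\kappa_1=0$. By \eqref{Eq3} and symmetry, $\kappa_0\in L\cdot L$. If $\kappa_0$ were zero, then $\ker(\rho)$ would be constant as above, and $v$ would be zero.
\end{proof}

\subsection{Irreducible components of formal neighborhoods}
Let $s=[Y]\in\mathcal{S}_3(k)$ and $R=\hat{\mathcal{O}}_{\mathcal{S}_3,s}$. A \emph{branch} at $s$ is an irreducible component of $\Spec R$, with its reduced structure. For a closed point $\xi\in\varphi^{-1}(s)$, let $\mathcal{W}_\xi$ be the scheme-theoretic image of $\Spec\hat{\mathcal{O}}_{\mathcal{P},\xi}\to\Spec R$. It is an integral scheme.

\begin{prop}\label{PropBranch}
\begin{enumerate}
\item[i)] Every branch at $s$ is of the form $\mathcal{W}_\xi$.
\item[ii)] If $\xi\notin T$, then $\mathcal{W}_\xi$ is smooth, with tangent plane $L_\xi\cdot H_\xi$.
\item[iii)] If $\xi\in T$, then $\mathcal{W}_\xi$ is singular.
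\end{enumerate}
\end{prop}
\begin{proof}
i) The scheme $\mathcal{P}_R=\mathcal{P}\times_{\mathcal{S}_3}\Spec R$ is proper and surjective over $\Spec R$. Its closed points are the closed points $\xi$ of $\varphi^{-1}(s)$, with complete local rings $\hat{\mathcal{O}}_{\mathcal{P},\xi}$. So $\mathcal{P}_R$ is regular, and its connected components are irreducible. If $Z$ is the component containing $\xi$, then $\Spec\hat{\mathcal{O}}_{\mathcal{P},\xi}\to Z$ is flat, hence dominant. Therefore $\mathcal{W}_\xi$ is the image of $Z$. These finitely many irreducible closed sets cover $\Spec R$, so every branch is among them.

ii) By Proposition \ref{PropKS} i), the map $R\to\hat{\mathcal{O}}_{\mathcal{P},\xi}$ is surjective on cotangent spaces, hence surjective. So $\mathcal{W}_\xi\cong\Spec\hat{\mathcal{O}}_{\mathcal{P},\xi}$, and its tangent space is $\im(d\varphi)=L_\xi\cdot H_\xi$.

iii) Let $\xi'$ run through the section containing $\xi$. Along this connected curve $Y$ and $\rho$ are fixed, so the curve maps to $s$ and lies in $Z$. Thus $\mathcal{W}_{\xi'}=\mathcal{W}_\xi$, and $\Tan_s\mathcal{W}_\xi$ contains every $L_{\xi'}\cdot L_{\xi'}$ by Proposition \ref{PropKS} ii).

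The lines $L_{\xi'}$ are pairwise distinct: $L_{\xi'}$ determines the subgroup $\ker(\rho_1^t)\cong\alpha_p$ of $Y$, hence $\rho_1$, and hence the factorization $\rho=\rho_1\rho_2$. The squares of three pairwise non-proportional vectors are linearly independent. So $\dim\Tan_s\mathcal{W}_\xi\geqslant3$, whereas $\dim\mathcal{W}_\xi\leqslant2$.
\end{proof}

\section{Non-transversality criteria}
\subsection{General case}
Let $C$ and $\mathcal{W}$ be as in the introduction. By Proposition \ref{PropBranch}, we have $\mathcal{W}=\mathcal{W}_\xi$ with $\xi\notin T$, and the tangent plane of $\mathcal{W}$ is $L\cdot H$.

\begin{definition}
The point $P$ and the line $l$ are the projectivizations of $L$ and $H$.
\end{definition}

They depend only on $\mathcal{W}$. Indeed, $L$ is the only line whose square lies in $L\cdot H$, and $H$ is the smallest subspace whose symmetric square contains $L\cdot H$. By Lemma \ref{LemFlag}, the annihilators of $H$ and $L$ in $\HH^0(C,\Omega_C)$ are
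$$H^\perp=\psi^*\HH^0(A,\Omega_A),\qquad L^\perp=\bigl(\psi^*\HH^1(A,\mathcal{O}_A)\bigr)^\perp.$$
These are the spaces $V_2\subset V_1$ by which $l$ and $P$ are defined in \cite[Section 4.1]{Pieper}.

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{LemHyp}, the intersection is non-transversal exactly when $L\cdot H$ lies in the hyperplane $\ker(q)$, that is, when $q(L,H)=0$. This says that $l$ is the polar line of $P$ with respect to $Q$. Since $P\in l$, it holds if and only if $P$ lies on $Q$ and $l$ is the tangent there.
\end{proof}

\subsection{The case $a=1$}
We use the standard properties of the Cartier operator $\mathcal{C}$ on $\HH^0(X,\Omega_X)$, for an abelian variety $X$. It is $p^{-1}$-linear and commutes with pullback. Its kernel has dimension $a(X)$, and it is nilpotent if $X$ is supersingular. For a Jacobian it agrees with the Cartier operator of the curve.

\begin{lem}\label{Lema1}
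If $a(Y)=1$, then $\mathcal{S}_3$ has only one branch at $[Y]$. This branch is smooth, with $H^\perp=\ker(\mathcal{C})$ and $L^\perp=\ker(\mathcal{C}^2)$.
\end{lem}
\begin{proof}
Let $\xi$ lie over $[Y]$. Then $\xi\notin T$, because $Y\not\cong A$. The spaces $H^\perp=\im(\psi^*)$ and $L^\perp=\ker(\rho^*)$ are stable under $\mathcal{C}$ and have dimensions $1$ and $2$. By nilpotence they lie in $\ker(\mathcal{C})$ and $\ker(\mathcal{C}^2)$ respectively. Equality holds since $\dim\ker(\mathcal{C}^i)\leqslant i$.

For uniqueness, note that $\ker(\rho_1^t)$ is the only $\alpha_p$ in $Y$. The operator $\mathcal{C}$ is nonzero on $L^\perp=\im((\rho_1^t)^*)$, so $a(Y_1^t)\leqslant2$, and $\ker(\rho_2^t)$ is the only $\alpha_p^2$ in $Y_1^t$. Hence any two PFTQs over $[Y]$ differ by an automorphism of $A$. This automorphism matches their polarizations and level structures, as these are pulled back from $Y$. It therefore identifies the two pointed surfaces over $\mathcal{S}_3$, and $\mathcal{W}_\xi$ is independent of $\xi$.
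\end{proof}

The following statement contains Theorem \ref{ThmB}. We write $\tau$ for the hyperelliptic involution.

\begin{thm}\label{Thma1}
Let $a(\Jac(C))=1$. For $\tilde P\in C$, put $D=\tilde P+\tau(\tilde P)$ and choose any equation of $C$ with $x(\tilde P)=0$. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $\ker(\mathcal{C})=\HH^0(C,\Omega_C(-2D))$ and $\ker(\mathcal{C}^2)=\HH^0(C,\Omega_C(-D))$.
\item[ii)] The Cartier-Manin matrix is strictly lower triangular.
\end{enumerate}
They hold for some $\tilde P$ if and only if $\mathcal{S}_3$ and $\mathfrak{H}_3$ are not transversal at $[\Jac(C)]$.
\end{thm}
\begin{proof}
The space $\HH^0(C,\Omega_C(-D))=\lspan(e_2,e_3)$ cuts out the image $(1:0:0)$ of $\tilde P$, and $\HH^0(C,\Omega_C(-2D))=\lspan(e_3)$ cuts out the tangent to $Q$ there. By Lemma \ref{Lema1}, condition i) says that this point and this tangent are $P$ and $l$. So the last assertion, for condition i), is Theorem \ref{ThmA}.

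We have $\mathcal{C}e_j=\sum_ic_{ip-j}^{1/p}e_i$. Thus ii) means that $\mathcal{C}e_3=0$, $\mathcal{C}e_2\in\lspan(e_3)$ and $\mathcal{C}e_1\in\lspan(e_2,e_3)$. This is equivalent to i), because $\dim\ker(\mathcal{C}^i)=i$ for $i\leqslant3$.
\end{proof}

\section{Examples}\label{SecEx}
Pieper obtains non-transversal points for infinitely many primes by determining the Dieudonn\'e modules of the reductions of a CM curve. For this curve the criterion can also be checked directly, on the double cover used in \cite[Example 2.1]{GKW}.

\begin{prop}
Let $p\equiv\pm2\bmod7$ and $p\equiv3\bmod4$. Then the Jacobian of
$$C:y^2=x^7+7x^5+14x^3+7x$$
is a point of non-transversal intersection of $\mathcal{S}_3$ and $\mathfrak{H}_3$.
\end{prop}
\begin{proof}
The substitution $x=u-u^{-1}$ gives the double cover $y^2=u^7-u^{-7}$ of $C$, with involution $\iota(u,y)=(-u^{-1},y)$. In particular, the polynomial defining $C$ has the seven distinct roots $\zeta-\zeta^{-1}$ with $\zeta^7=1$, so $C$ is smooth. In characteristic zero the Jacobian has CM by $\mathbb{Q}(\zeta_7+\zeta_7^{-1},\sqrt{-1})$ \cite[Example 2.1]{GKW}. Our prime is inert in this field, so the reduction is supersingular by the Shimura-Taniyama formula.

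Put $\theta=du/(uy)$ and $\omega_j=(1+\iota^*)(u^j\theta)=(u^j-(-u)^{-j})\theta$. Then $\omega_{-j}=\pm\omega_j$ and
$$\omega_1=\frac{dx}{y},\qquad\omega_2=x\frac{dx}{y},\qquad\omega_3=(x^2+1)\frac{dx}{y}.$$
By the binomial theorem, $y^{p-1}=\sum b_nu^{7n}$ with $b_n\in\mathbb{F}_p^\times$, where $n$ runs through the odd integers with $|n|\leqslant(p-1)/2$. Hence
$$\mathcal{C}(u^j\theta)=\sum_{j+7n=pi}b_nu^i\theta.$$
Let $j\in\{1,2,3\}$. As $p\geqslant19$, the exponents $i$ that occur are exactly those with $|i|\leqslant3$ and $pi\equiv j+7\bmod14$. Since $p\equiv\pm5\bmod14$, there is none for $j=1$. For $j=2$ and for $j=3$ there is exactly one, and it satisfies $|i|=j-1$. Applying $1+\iota^*$ gives
$$\mathcal{C}\omega_1=0,\qquad\mathcal{C}\omega_2\in k^\times\omega_1,\qquad\mathcal{C}\omega_3\in k^\times\omega_2.$$
So the $a$-number is $1$, and condition i) of Theorem \ref{Thma1} holds for the point at infinity.
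\end{proof}

\begin{thebibliography}{99}
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem{GKW} B. van Geemen, K. Koike and A. Weng, \emph{Quotients of Fermat curves and a Hecke character}, Finite Fields Appl. 11 (2005), 6--29.
\bibitem{KYY} V. Karemaker, F. Yobuko and C.-F. Yu, \emph{Mass formula and Oort's conjecture for supersingular abelian threefolds}, Adv. Math. 386 (2021); arXiv:2002.10960.
\bibitem{LO} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.
\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.
\bibitem{OortHyp} F. Oort, \emph{Hyperelliptic supersingular curves}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 247--284.
\bibitem{OortNP} F. Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. 152 (2000), 183--206.
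\bibitem{OS} F. Oort and J. Steenbrink, \emph{The local Torelli problem for algebraic curves}, in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980, 157--204.
\bibitem{Pieper} A. Pieper, \emph{On the non-transversality of the hyperelliptic locus and the supersingular locus for $g=3$}, arXiv:2308.03534.
\bibitem{Pries} R. Pries, \emph{Current results on Newton polygons of curves}, arXiv:1806.04654.
\bibitem{ST} R. Shimada and T. Takamatsu, \emph{Beyond Oort's conjecture I: Dimension of moduli of abelian varieties with extra automorphisms}, arXiv:2612.24293.
\end{thebibliography}
\end{document}
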